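\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\begin{document}
\title{Bose-Einstein condensation and Casimir force on finite plates in an ideal Bose gas of fixed particle number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Casimir force on two parallel Dirichlet plates of finite size in a 3-d ideal Bose gas of $N$ particles. The plates attract for every $N$, temperature $T$ and separation $L$, whatever their shapes. In the thermodynamic limit their free energy is exactly a thermal term plus the condensate density times their electrostatic capacity. For equal convex plates we obtain the force with an error bound uniform in temperature, density and shape. Below the condensation temperature $T_c$ it contains a term which depends on $\hbar$, is proportional to $1-(T/T_c)^{3/2}$, and dominates at large distance, where it falls as $L^{-2}$. At $T_c$ this term disappears. Above $T_c$ the force decays exponentially. If the gas is instead sealed between infinite plates, its pressure exceeds the bulk pressure at the same density for all $T$ and $L$.
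\end{abstract}
\maketitle

Walls which restrict the fluctuations of a medium exert a force on each other. Casimir predicted this for the electromagnetic vacuum \cite{Cas}, and it also happens in matter at finite temperature \cite{DD}. For two plates at distance $L$ in a gas of $N$ particles, the force is
\begin{equation}
F(T,L)=-\frac{\partial\Phi}{\partial L},\qquad \Phi=-kT\ln\frac{Z_N}{Z_N^0},
\label{def}
\end{equation}
where $Z_N$ and $Z_N^0$ are the canonical partition functions with and without the plates. Negative $F$ means attraction.

For an ideal Bose gas between infinite Dirichlet plates, two different answers have been given below $T_c$. Martin and Zagrebnov \cite{MZ} set the chemical potential $\mu$ to zero and found the force per unit area
\begin{equation}
F/A\simeq-\zeta(3)kT/4\pi L^3 .
\label{MZ}
\end{equation}
This result was extended to full scaling functions in \cite{GD,DR}. Biswas \cite{Bis} let $\mu$ follow the lowest level $\epsilon_1=\pi^2\hbar^2/2mL^2$ and found an $\hbar$-dependent attraction proportional to $(T/T_c)^{3/2}$. With the same prescription Napi\'orkowski, Piasecki and Turner \cite{NPT} obtained, at density $\rho$,
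\begin{equation}
F/A\simeq-\rho\,\epsilon_1(T/T_c)^{3/2}
\label{NPT}
\end{equation}
together with two further terms, and argued that it should replace Eq.~(\ref{MZ}). These calculations are grand canonical, and the ensemble is known to affect fluctuation forces \cite{Gro,DRu}. For point impurities in an ideal condensate an induced $1/L$ potential is known \cite{PP,DSE}.

Here we evaluate Eq.~(\ref{def}) for plates of finite size, so that no prescription for $\mu$ is needed. We prove attraction at finite $N$ in Eq.~(\ref{attr}), obtain the exact free energy in Eq.~(\ref{free}), and obtain the force at all temperatures in Eqs.~(\ref{main}) and (\ref{err}). For the sealed slab we prove repulsion in Eq.~(\ref{rep}). To our knowledge these four results are new. They decide between Eqs.~(\ref{MZ}) and (\ref{NPT}), and they exhibit a condensate force contained in neither.

Let the bosons, of mass $m$, occupy a periodic cube of volume $V=\ell^3$. The plates are compact plane regions with piecewise smooth boundaries, placed horizontally at heights $0$ and $L<\ell/2$. The wave function vanishes on their union $K$, and the gas can pass round their edges. The thermodynamic limit is $\ell\to\infty$, $N/V\to\rho$ with $K$ fixed. We write $\lambda=\sqrt{2\pi\hbar^2/mkT}$, $\tau=\lambda^2/4\pi$ and $g_l(z)=\sum_{n\ge1}z^n/n^l$. The bulk fugacity $z\le1$ and the condensate density $\rho_0$ are given by
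\begin{align}
\rho&=\rho_0+g_{3/2}(z)/\lambda^3,\nonumber\\
\rho_0&=\rho\max\{1-(T/T_c)^{3/2},0\},
\label{bulk}
\end{align}
where $T_c$ is the temperature at which $\rho\lambda^3=\zeta(3/2)$. We put $z=e^{-\kappa^2\tau}$, so that $\kappa=0$ for $T\le T_c$. The letter $c$ denotes positive constants which may change from line to line.

The expansion of $Z_N$ in permutation cycles is
\begin{equation}
Z_N=\sum_{\sum nM_n=N}\ \prod_{n\ge1}\frac{1}{M_n!}\Big[\frac{\theta(n\tau)}{n}\Big]^{M_n},
\label{cyc}
\end{equation}
where $\theta(t)={\rm Tr}\,e^{t\nabla^2}$ with the Dirichlet condition on $K$. Let $G_t({\bf r},{\bf r}')$ be the heat kernel without plates and $G_t$ its diagonal value. Let $\nu_t$ be the measure on closed Brownian paths (loops) of duration $t$, obtained by giving the bridge from ${\bf r}$ to ${\bf r}$ the weight $G_t$ and integrating over ${\bf r}$. It is invariant under shifts of the time origin. By the Feynman-Kac formula, $\theta(t)=\nu_t(\text{loop avoids }K)$. Without plates the trace is $\theta^0(t)=VG_t$.

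We first fix the sign of the force. The argument is a reflection (polarization) argument of the kind used in \cite{BS}. Related results for the vacuum force are the mirror theorem of \cite{KK} and the Brownian arguments of \cite{Sch}. Compare the separations $L'<L$. The planes at heights $(L+L')/2$ and $(L+L'+\ell)/2$ form a mirror which divides the box into two halves. At separation $L'$ both plates lie in the lower half. Passing to separation $L$ replaces the second plate by its mirror image.

Cut a loop into its excursions away from the mirror, and fold them all into the lower half. Given the folded loop, each excursion lies in either half with probability $1/2$, independently of the others. A loop which misses the mirror counts as one excursion. By continuity only a finite number $i$ of folded excursions meet the plates at separation $L'$. The loop avoids these plates with conditional probability $2^{-i}$. At separation $L$, an excursion whose fold meets the first plate must lie in the upper half, and one whose fold meets the second must lie in the lower half. The probability of avoidance is again $2^{-i}$, unless some folded excursion meets both plates, in which case it is zero. The last event has positive measure. Hence $\theta(t)$ strictly decreases with $L$ for every $t$. The coefficients in Eq.~(\ref{cyc}) are positive, so
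\begin{equation}
\Phi(L')<\Phi(L)\quad\text{for }0<L'<L<\ell/2 .
\label{attr}
\end{equation}
This holds for every $N\ge1$ and $T>0$. The plates may differ in shape, have holes, or be displaced sideways.

We now take the thermodynamic limit. Put $w(t)=-\ln[\theta(t)/\theta^0(t)]\ge0$. Equation (\ref{cyc}) gives
\begin{equation}
Z_N/Z_N^0=\Big\langle e^{-\sum_nM_nw(n\tau)}\Big\rangle ,
\label{avg}
\end{equation}
where the average is over the cycle numbers of the gas without plates. Let $W_t(L)$ be the $\nu_t$ measure of the loops which hit $K$ in infinite space. For fixed $n$,
\begin{equation}
Vw(n\tau)\to n^{3/2}\lambda^3W_{n\tau}(L).
\label{short}
\end{equation}
The condensate, however, resides in cycles whose length grows with the box \cite{Suto}. We therefore need $w(t)$ uniformly up to $t=N\tau$.

Let $C(L)$ be the capacity of $K$, with both plates at the same potential, normalized so that a sphere has capacity equal to its radius. Let $v(b)=\int d^3r\,{\rm Prob}_{\bf r}(\text{path hits }K\text{ within time }b)$ for Brownian motion with generator $\nabla^2$ in infinite space. Spitzer's theorem \cite{Spi} states that $v(b)/b\to4\pi C$ as $b\to\infty$, for any compact $K$. Its use for bosons among obstacles goes back to Kac and Luttinger \cite{KL}. In the box the corresponding integral is at most $v(b)$, and it tends to $v(b)$ as $\ell\to\infty$. We claim that
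\begin{equation}
\frac{H_t}{t}\equiv\frac{\nu_t(\text{loop hits }K)}{t\,G_t}\to4\pi C
\label{hit}
\end{equation}
whenever $t,\ell\to\infty$ with $t/V\to0$. The image and Fourier series show that $G_t$ decreases with $t$, that $t^{3/2}G_t$ increases, that $G_t\le c(t^{-3/2}+V^{-1})$, and that
\[
G_te^{-|{\bf r}-{\bf r}'|^2/4t}\le G_t({\bf r},{\bf r}')\le G_t .
\]
Consider the loops which hit $K$ during a given time block of fixed length $b$. Use these bounds for the remaining part of the loop, of duration $t-b$. The measure of such loops is then at most $v(b)G_{t-b}=[v(b)+o(1)]G_t$ and, by Fatou's lemma, at least $[v(b)-o(1)]G_t$. Covering the loop by $\lceil t/b\rceil$ blocks gives $\limsup H_t/t\le v(b)/b$.

For the lower bound take $b\ge1$ in some fixed unit, and use $\lfloor t/(b+\delta)\rfloor$ blocks separated by gaps of at least $\delta=b^{3/4}$. Two blocks divide the rest of the loop into arcs $u\le u'$, with $u'\ge t/3$ for large $t$. The loops which hit $K$ in both blocks have measure at most $v(b)^2G_uG_{u'}\le c\,v(b)^2G_uG_t$. If one block is fixed, the sum of $G_u$ over the other is at most $c(\delta^{-3/2}+t/V)$. Inclusion-exclusion to second order gives
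\[
\liminf\frac{H_t}{t}\ge\frac{v(b)-c\,v(b)^2\delta^{-3/2}}{b+\delta}.
\]
Letting $b\to\infty$ in the two bounds proves Eq.~(\ref{hit}). The same covering in infinite space gives $W_t=O(t^{-1/2})$.

Since $w=-\ln(1-H_t/V)$, we have $Vw(t)/t\to4\pi C$ for large $t\le\ell^{5/2}$. For $t\ge\ell^{5/2}$ only the lowest eigenvalue $e_1$ of $-\nabla^2$ matters. Indeed the plates raise every eigenvalue, so that $\theta=e^{-te_1}+O(e^{-\sqrt\ell})$ and $\theta^0=1+O(e^{-\sqrt\ell})$. Taking $t=\ell^{5/2}$ shows that $Ve_1\to4\pi C$. Then $te_1$ is bounded for $t\le N\tau$, and $w=te_1+O(e^{-\sqrt\ell})$ on $\ell^{5/2}\le t\le N\tau$. Thus for every $\varepsilon>0$ and all sufficiently large $n_1$ and $\ell$,
\begin{equation}
\Big|\frac{Vw(n\tau)}{n\tau}-4\pi C\Big|\le\varepsilon\quad\text{for }n_1<n\le N .
\label{long}
\end{equation}

It remains to count the cycles. From Eq.~(\ref{cyc}),
\begin{align*}
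\langle M_n\rangle&=[\theta^0(n\tau)/n]\,Z^0_{N-n}/Z^0_N,\\
\langle M_n(M_n-1)\rangle&=[\theta^0(n\tau)/n]^2Z^0_{N-2n}/Z^0_N .
\end{align*}
The sequence $Z_N^0$ is a convolution of geometric sequences, so it is log-concave in $N$. Also $-V^{-1}\ln Z_N^0$ converges to a differentiable function of $\rho$ with derivative $\ln z$ \cite{ZUK}. Hence $Z^0_{N-1}/Z^0_N\to z$, and $M_n/V\to z^nn^{-5/2}\lambda^{-3}$ in probability. By Eq.~(\ref{bulk}), $\sum_{n>n_1}nM_n/V$ tends to $\rho_0$ when first $\ell$ and then $n_1$ go to infinity. We use Eq.~(\ref{short}) for $n\le n_1$ and Eq.~(\ref{long}) for $n>n_1$. The exponent in Eq.~(\ref{avg}) then converges in probability to a constant, and the exponential is bounded by $1$. The limiting free energy is therefore
\begin{equation}
\Phi(L)=\frac{2\pi\hbar^2}{m}\rho_0\,C(L)+kT\sum_{n=1}^\infty\frac{z^n}{n}W_{n\tau}(L).
\label{free}
\end{equation}
This is exact for all $T$, $\rho$ and $L$. From here on $F$ is minus the derivative of this limit. The force at finite $N$, averaged over any interval of $L$, converges to the corresponding average of $F$.

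To calculate the force we take both plates to be the same convex region $S$, of area $A$ and perimeter $P$, one directly above the other. Put $x=P/L$. Until Eq.~(\ref{err}) all constants $c$ are pure numbers. By inclusion-exclusion, the thermal term of Eq.~(\ref{free}) is a constant minus $kTB(L)$, where
\[
B(L)=\sum_n\frac{z^n}{n}\,\nu_{n\tau}(\text{loop hits both plates}).
\]
The thermal force is $kTB'(L)$, so we must estimate a derivative and not only $B$ itself. In sums over $n$ we write $t=n\tau$. For $y>0$ and $3/8\le\gamma\le3/2$ we shall use
\begin{equation}
\sum_n\frac{z^n}{n}\,t^{-\gamma}e^{-y^2/t}\le c\,y^{-2\gamma}e^{-\kappa y}.
\label{sum}
\end{equation}
To see this, note that $z^n=e^{-\kappa^2t}$ and $\kappa^2t+y^2/2t\ge\kappa y$. Then group the terms into dyadic ranges of $t/y^2$, in each of which $\sum1/n\le2$.

The horizontal and vertical parts of a loop are independent. Fix the horizontal part, and let $E$ be the set of times at which it lies in $S$. Call a visit to a plate an arrival if the preceding visit was to the other plate. A loop which hits both plates has $2j$ arrivals, that is, $j\ge1$ round trips. Such decompositions are standard for loop measures \cite{LJ}. After the $i$th arrival the height takes a time $u_i$ to reach the opposite plane, with the first-passage density
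\begin{equation}
L\,(4\pi u_i^3)^{-1/2}\,e^{-L^2/4u_i}.
\label{fp}
\end{equation}
The next arrival is the first time in $E$, from then on, at which the height is on that plane. The law of this waiting stage does not involve $L$. By the strong Markov property, the weight of the cyclic sequence of times is the product of the factors for these $4j$ stages. The stage containing the time origin acquires its factor on integrating over the initial height. All dependence on $L$ thus lies in the $2j$ factors (\ref{fp}).

If $E$ is the whole loop there is no waiting. The factors (\ref{fp}) convolve to the first-passage density over the distance $2jL$. Multiplying by $t/j$ for the position of the time origin, we find that the vertical loops with $j$ round trips have measure
\begin{equation}
L(\pi t)^{-1/2}e^{-j^2L^2/t}.
\label{vert}
\end{equation}
The $L$ derivative of the sum over $j$ is $[q(s)-1]/\sqrt{4\pi t}$, where $s=\pi^2t/L^2$ and
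\begin{align}
q(s)&=1+2\sum_{j\ge1}\Big(1-\frac{2\pi^2j^2}{s}\Big)e^{-\pi^2j^2/s}\nonumber\\
&=\frac{4s^{3/2}}{\sqrt\pi}\sum_{j\ge1}j^2e^{-sj^2}.
\label{q}
\end{align}
The second form follows by Poisson summation. The two forms together show that $|1-q|\le ce^{-L^2/2t}$.

Consider first the loops whose horizontal part stays in $S$. The largest displacement $D$ of a horizontal bridge satisfies $\langle D^2\rangle\le ct$. Since $S$ is convex, the points within distance $D$ of its boundary cover an area at most $2PD+\pi D^2$, of which at most $PD$ lies in $S$. The horizontal measure of these loops therefore differs from $A/4\pi t$ by at most $c\min\{P\sqrt t,P^2\}/t$. By Eq.~(\ref{sum}) they contribute $-Af$ to the force, with an error at most $c(kT/L)\min\{x,x^2\}e^{-\kappa L/4}$. Here
\begin{equation}
f=\frac{kT}{\lambda^3}\sum_{n\ge1}\frac{z^n}{n^{5/2}}[1-q(na)],\qquad a=\frac{\epsilon_1}{kT},
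\label{f}
\end{equation}
is the attraction per unit area between infinite plates at fugacity $z$ \cite{MZ}.

The remaining loops which hit the plates have a horizontal part meeting both $S$ and its complement. We call them edge loops. Their horizontal measure is at most $c(1+P/\sqrt t)$. Let $B_j(L)$ be the contribution to $B$ of the edge loops with $j$ round trips. By Eq.~(\ref{fp}),
\[
B_j(L)=L^{2j}\int e^{-L^2Y}\omega_j(dY),\qquad Y=\sum_{i=1}^{2j}\frac1{4u_i},
\]
with a positive measure $\omega_j$ independent of $L$. Put $X=L^2Y-j$ and $d\tilde\omega=L^{2j}e^{-L^2Y}d\omega_j$. For $0<\eta\le1/2$ and $L_\pm=L\sqrt{1\pm\eta}$,
\begin{align*}
LB_j'(L)&=-2\int X\,d\tilde\omega,\\
B_j(L_\pm)&=[(1\pm\eta)e^{\mp\eta}]^j\int e^{\mp\eta X}d\tilde\omega .
\end{align*}
Now $(1\pm\eta)e^{\mp\eta}\ge e^{-\eta^2}$ and $2\eta|X|\le e^{\eta X}+e^{-\eta X}$. Hence
\[
L|B_j'(L)|\le\eta^{-1}e^{j\eta^2}[B_j(L_+)+B_j(L_-)].
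\]
We choose $\eta=2^{-i-1}$ for $4^i\le j<4^{i+1}$. With $U(j,L)=\sum_{j'\ge j}B_{j'}(L)$ this gives
\begin{equation}
L\sum_j|B_j'(L)|\le c\sum_{i\ge0}2^i\sup_{L/\sqrt2\le L'\le2L}U(4^i,L').
\label{der}
\end{equation}

We bound $U$ in two ways. A loop with at least $j$ round trips between the plates makes at least $j$ between their planes. By Eq.~(\ref{vert}), the edge loops of this kind have $\nu_t$ measure at most
\begin{equation}
c\,(1+P/\sqrt t)\,e^{-j^2L^2/2t}.
\label{b1}
\end{equation}
By Eq.~(\ref{sum}), the terms with $t\le P^2$ contribute at most $c\min\{x/j,x^2/j^2\}e^{-\kappa L/\sqrt2}$ to $U(j,L)$. For $t\ge P^2$ we also have
\begin{equation}
\nu_t(\text{loop hits both})\le c\,(P/\sqrt t)\min\{1,x\}.
\label{b2}
\end{equation}
Indeed, any two instants of the loop lie together in one of four equally spaced windows of length $3t/4$. The remaining quarter of the loop contributes a factor at most $ct^{-3/2}$. A plate lies in a ball of radius $P$, so the probability of hitting it within the window, integrated over the starting point, is at most $cPt$. The probability of ever reaching the other plate from there is at most $C_0/L\le x$, where $C_0\le P$ is the capacity of one plate. This proves Eq.~(\ref{b2}).

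For $t\ge P^2$ we take the geometric mean of (\ref{b1}) and (\ref{b2}) with weights $1/4$ and $3/4$, and apply Eq.~(\ref{sum}) with $\gamma=3/8$. Adding the two ranges of $t$ gives
\[
U(j,L)\le c\,j^{-3/4}\min\{x,x^{3/2}\}\,e^{-\kappa L/\sqrt8}.
\]
The series in Eq.~(\ref{der}) is thus dominated by a multiple of $\sum2^{-i/2}$, locally uniformly in $L$. This also justifies differentiating term by term.

For the condensate term we use Dirichlet's principle. The equilibrium potential has the same values $\varphi$ on the two planes and is harmonic elsewhere. Fourier transformation along the planes gives
\begin{equation}
C(L)=\min_{\varphi|_S=1}\int\frac{d^2\xi}{(2\pi)^3}\,|\xi|\Big[1+\tanh\frac{|\xi|L}{2}\Big]|\hat\varphi(\xi)|^2 .
\label{cap}
\end{equation}
These quadratic forms are mutually equivalent and depend smoothly on $L$. The minimizer is therefore continuous in $L$, and $C$ is continuously differentiable. As a minimum of increasing concave functions, $C$ is increasing and concave, with $C_0=C(0)\le C\le2C_0$. In particular $0\le C'\le C_0/L$.

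Collecting the terms, we have the Casimir force
\begin{equation}
F(T,L)=-\frac{2\pi\hbar^2}{m}\rho_0\,C'(L)-Af+\mathcal R,
\label{main}
\end{equation}
\begin{equation}
|\mathcal R|\le c\,\frac{kT}{L}\min\Big\{\frac PL,\Big(\frac PL\Big)^{3/2}\Big\}e^{-\kappa L/4}.
\label{err}
\end{equation}
One numerical constant $c$ serves for all $T$, $\rho$, $L$ and all convex shapes.

We first examine $T\le T_c$. Here $z=1$, and for $L\gg\lambda$ the sum (\ref{f}) becomes an integral, giving $f\simeq\zeta(3)kT/4\pi L^3$. If the plates are dilated at fixed $L$, both $C'$ and $\mathcal R$ are $O(P)$, so that $F/A\to-f$. Equation (\ref{MZ}) is therefore the correct limit for immersed plates at fixed $N$, even in the presence of a condensate. No pressure of the form (\ref{NPT}) acts on them.

For plates of given size, on the other hand, Eq.~(\ref{MZ}) misses the leading force at large distance. The quantity $1/C$ is the least value of the Coulomb double integral for a unit charge on $K$, and by symmetry half the charge lies on each plate. Points on different plates are at a distance between $L$ and $\sqrt{L^2+P^2}$. Hence $2/C=1/C_0+1/L+O(L^{-3})$. By concavity $C'$ lies between the forward and backward difference quotients with step $P$, so $C'=2C_0^2/L^2+O(L^{-3})$. Also $f=O(L^{-3})$ by Eq.~(\ref{sum}). Thus, as $L\to\infty$,
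\begin{equation}
F=-\frac{4\pi\hbar^2\rho\,C_0^2}{mL^2}\Big[1-\Big(\frac{T}{T_c}\Big)^{3/2}\Big]+O(L^{-5/2}).
\label{far}
\end{equation}
The leading term agrees with the force between point impurities of scattering length $C_0$ \cite{PP,DSE}.

The condensate term can dominate even when the plates are close compared with their size. For two coaxial discs of radius $R$ at equal potential, it is proved in \cite{LL,TW} that as $L/R\to0$
\[
C=\frac{2R}{\pi}+\frac{L}{\pi^2}\Big[\ln\frac{\pi R}{L}+1\Big]+o(L).
\]
We bracket $C'$ by difference quotients with step $\varepsilon L$ and let $\varepsilon\to0$ after $L/R\to0$. This gives $\pi^2C'=\ln(\pi R/L)+o(1)$. Hence, for $\lambda\ll L\ll R$,
\begin{align}
F={}&-\frac{2\hbar^2\rho}{\pi m}\Big[1-\Big(\frac{T}{T_c}\Big)^{3/2}\Big]\Big[\ln\frac{\pi R}{L}+o(1)\Big]\nonumber\\
&-\frac{\zeta(3)kTR^2}{4L^3}\,[1+o(1)].
\label{disc}
\end{align}
The ratio of the first term to the second is asymptotically
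\[
\frac{4\rho_0\lambda^2L^3}{\pi^2\zeta(3)R^2}\ln\frac{\pi R}{L}.
\]
When $\rho_0\lambda^3$ is of order one, the condensate term wins already for $L\gtrsim(R^2\lambda)^{1/3}$, a distance much smaller than $R$. It also survives as $T\to0$, when the thermal force vanishes.

At $T=T_c$ the condensate term is absent, and so is the $L^{-2}$ tail. For $T>T_c$ the force is purely thermal, and Eqs.~(\ref{sum}), (\ref{main}) and (\ref{err}) show that it decays exponentially in $L$. For $T\gg T_c$ the Gaussian law of \cite{Bis} comes from the term $n=1$ of the series. The exponent $\kappa^2n\tau+L^2/n\tau$ is smallest near $n=L/\kappa\tau$, so that law applies only while $L\lesssim\kappa\tau$.

Finally we consider the gas sealed between infinite plates at density $\rho$. This is the other way of fixing the particle number, and it is the geometry of \cite{Bis,NPT}. Barber \cite{Bar} expanded $-\Omega/V$ for this film at large $L$, where $\Omega$ is the grand potential. We need the pressure $\Pi$ on the plates. It is minus the $L$ derivative of the free energy per area at fixed $N/A$, or equivalently of $\Omega/A$ at fixed $\mu$. Here $\Omega/A=-kT\lambda^{-2}\sum_{n,j\ge1}z_L^nn^{-2}e^{-naj^2}$, with $z_L=e^{\mu/kT}<e^a$. Therefore
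\begin{equation}
\rho\lambda^3=\sum_n\frac{z_L^n\,r(na)}{n^{3/2}},\qquad
\frac{\Pi\lambda^3}{kT}=\sum_n\frac{z_L^n\,q(na)}{n^{5/2}},
\label{seal}
\end{equation}
where $r(s)=2\sqrt{s/\pi}\sum_{j\ge1}e^{-sj^2}=\int_0^1q(s/u^2)\,du$. We compare $\Pi$ with the bulk pressure $\Pi_\infty=kTg_{5/2}(z)/\lambda^3$ at the same $\rho$ and $T$.

From Eq.~(\ref{q}), $-q'(s)=\sqrt{s/\pi}\,\chi(s)$ with
\[
\chi(s)=\sum_{j\ge1}(4sj^4-6j^2)e^{-sj^2}.
\]
This is the inverse Laplace transform of $(\pi\sqrt p/\sinh\pi\sqrt p)^2=\prod_j(1+p/j^2)^{-2}$, as is seen by summing residues \cite{BPY}. So $\chi$ is the density of a sum of independent exponential variables. Log-concavity is preserved by convolutions, weak limits, products and tail integration \cite{Pre}. It follows that $q$ is strictly decreasing and log-concave, with $q(0)=1$. In particular $r<q$.

Put $d_n=z_L^nq(na)-z^n$. Then
\[
\sum_nd_nn^{-3/2}>\rho\lambda^3-g_{3/2}(z)\ge0 .
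\]
The function $\ln[z_L^nq(na)/z^n]$ is concave in $n$ and vanishes at $n=0$. Either every $d_n$ is nonnegative, or there is an $n_0$ such that $d_n\ge0$ for $n<n_0$ and $d_n<0$ for $n\ge n_0$. In the second case $\sum d_nn^{-5/2}\ge n_0^{-1}\sum d_nn^{-3/2}$. In both cases $\sum d_nn^{-5/2}>0$, that is,
\begin{equation}
\Pi>\Pi_\infty\quad\text{for all }T,\ \rho,\ L>0 .
\label{rep}
\end{equation}

To find the size of this repulsion for $T<T_c$, write $z_L=e^{a-\alpha}$. The density equation reads $\rho L\lambda^2=\sum_jg_1(e^{-\alpha-a(j^2-1)})$. Since $j^2-1\ge(j-1)^2$, the terms $j\ge2$ sum to at most $\int_0^\infty g_1(e^{-au^2})du=(\rho-\rho_0)L\lambda^2$. Hence $1-e^{-\alpha}\le e^{-\rho_0L\lambda^2}$. From Eq.~(\ref{seal}),
\[
(\Pi-2\rho\epsilon_1)\frac{\lambda^3}{kT}=\sum_n\frac{e^{-n\alpha}}{n^{5/2}}\,\psi(na),
\]
where $\psi(s)=e^s[q(s)-2sr(s)]$. The function $\psi$ is bounded, because the terms $j=1$ cancel. Poisson summation gives $\psi=1-s+O(s^{3/2})$ at small $s$, so $|\psi-1+s|\le c\min\{s^{3/2},s\}$. Since $1-e^{-n\alpha}\le n(1-e^{-\alpha})$, setting $\alpha=0$ costs an exponentially small error. The sum is then $\zeta(5/2)-a\zeta(3/2)+O(a^{3/2}|\ln a|)$, and as $L\to\infty$
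\begin{equation}
\Pi-\Pi_\infty=\frac{\pi^2\hbar^2\rho}{2mL^2}\Big[2-\Big(\frac{T}{T_c}\Big)^{3/2}\Big]+O\Big(\frac{\ln L}{L^3}\Big).
\label{sealed}
\end{equation}
Differentiating $\Omega$ along the path $\mu=\epsilon_1(L)$, rather than at fixed $\mu$, adds the term $\rho L\,d\mu/dL=-2\rho\epsilon_1$. That turns Eq.~(\ref{sealed}) into Eq.~(\ref{NPT}), which up to a factor $2$ is also the force of \cite{Bis}. The attractive $T^{3/2}$ law is thus one part of a pressure difference whose total is always repulsive.

The two terms of Eq.~(\ref{free}) have different origins. The thermal term comes from the finite permutation cycles which touch the plates. The capacity term is the kinetic energy needed to bend the condensate wave function to zero on them. It is an edge effect for close plates, which is why it is lost when infinite plates are assumed from the start. A mean-field energy depending only on $N$ and $V$ cancels in Eq.~(\ref{def}), so the results for immersed plates also hold for the imperfect Bose gas. We have not treated short-range interactions, which are expected to screen the capacity term beyond the healing length. In the ideal gas, $-L^2F$ tends to $4\pi\hbar^2C_0^2\rho_0/m$ at every temperature, so the tail of the Casimir force measures the condensate density directly.

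\end{document}
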